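# The bases for computable randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set $A$ is a *base for computable randomness* if it is computed by some sequence that is computably random relative to $A$. We characterize these sets, solving a problem left open by Hirschfeldt, Nies and Stephan: $A$ is a base if and only if some $A$-computably random sequence is not Martin-Löf random. In that case *every* set is computed by an $A$-computably random sequence. In particular, almost every set is a base. We also answer a question of Greenberg, Miller and Nies on the continuous covering property and, for c.e. sets, the closing question of Kjos-Hanssen, Nies and Stephan.

## 1. Introduction

Let $\mathsf{MLR}\subseteq\mathsf{CR}\subseteq\mathsf{SR}$ be the classes of Martin-Löf random (ML-random), computably random and Schnorr random sequences. Kjos-Hanssen, Nies and Stephan [KNS] and Nies [N] determined the lowness classes for all pairs of these notions. The other standard measure of the weakness of an oracle goes back to Kučera [K2]: $A$ is a *base* for a notion $\mathcal C$ if $A\le_T Z$ for some $Z\in\mathcal C^A$.

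### Previous results

The bases are known for two of the three notions.

- The bases for ML-randomness are the $K$-trivial sets (Hirschfeldt, Nies and Stephan [HNS]).
- The bases for Schnorr randomness are the sets that do not compute $\emptyset'$ (Franklin, Stephan and Yu [FSY]).

For computable randomness, [HNS] proved that every $\Delta^0_2$ set that computes no diagonally noncomputable function is a base, and that no set of PA degree is a base. To my knowledge, the problem of an exact characterization (see also [MN, §5.1]) has remained open.

A second poorly understood class, introduced in [FSY], is
$$\mathrm{High}(\mathsf{CR},\mathsf{MLR})=\{A:\mathsf{CR}^A\subseteq\mathsf{MLR}\}.$$
Greenberg, Miller and Nies [GMN] placed it in the chain
$$\text{PA degree}\Rightarrow\mathrm{High}(\mathsf{CR},\mathsf{MLR})\Rightarrow\text{(strong) continuous covering}\Rightarrow\text{discrete covering}$$
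and asked whether the arrows reverse. Liu [L] showed that the first and the third do not.

### New results

Write $\lambda$ for Lebesgue measure on $2^\omega$. We say that $A$ *computes* a measure $\nu$ if the values $\nu[\sigma]$ are rational and $\sigma\mapsto\nu[\sigma]$ is $A$-computable.

**Theorem 1.** *The following are equivalent for every set $A$.*

1. *$A$ is a base for computable randomness.*
2. *Every set is computable from some member of $\mathsf{CR}^A$.*
3. *$\mathsf{CR}^A\not\subseteq\mathsf{MLR}$.*
4. *$A$ computes no nonzero measure $\nu\le\lambda$ whose closed support consists of ML-random sequences.*

*Moreover, there is a single Turing functional $\Phi$ such that, for every base $A$ and every set $B$, some $Z\in\mathsf{CR}^A$ has $\Phi^Z=B$.*

So the bases form exactly the complement of $\mathrm{High}(\mathsf{CR},\mathsf{MLR})$. Condition (2) is a Kučera–Gács theorem in which the gambler has the oracle $A$ and the decoder does not.

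**Corollary 2.**

- *(a) Every set that computes no ML-random sequence is a base for computable randomness.*
- *(b) An ML-random set is a base if and only if it does not compute $\emptyset'$. Hence almost every set is a base.*
- *(c) Let $B\ge_T A$. The degree of $B$ meets $\mathsf{CR}^A$ if and only if either $A$ is a base and $B'\ge_T A''$, or $A$ is $K$-trivial and the degree of $B$ meets $\mathsf{MLR}$.*

By comparison, the sufficient condition of [HNS] covers only countably many sets.

For a closed set $Q\subseteq 2^\omega$, let $T_Q=\{\sigma:[\sigma]\cap Q\neq\emptyset\}$. Call $Q$ *regular* if it has positive measure in every cylinder that it meets. An oracle has the *strong continuous covering property* [GMN] if, for every $\Pi^0_1$ class of positive measure, it computes $T_Q$ for some nonempty regular subset $Q$ of that class.

The next theorem shows that the measure in (4) cannot be replaced by its support. It also settles the middle arrow above.

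**Theorem 3.** *Some base for computable randomness has the strong continuous covering property. Hence this property does not imply $\mathrm{High}(\mathsf{CR},\mathsf{MLR})$.*

Theorem 1 and Liu's theorem give a non-base that is not of PA degree. We add lowness.

**Proposition 4.** *There is a low set that is neither of PA degree nor a base for computable randomness.*

A low ML-random set computes a diagonally noncomputable function, and it is a base by Corollary 2(b). So neither bound of [HNS] is sharp, even on the low sets.

Finally, [KNS] asks for which (c.e.) sets $A$ Chaitin's $\Omega$ is computably random relative to $A$, and whether this depends on the version of $\Omega$. For c.e. sets, this asks when $\Omega$ witnesses that $A$ is a base.

**Proposition 5.** *For c.e. $A$ and any version of $\Omega$, we have $\Omega\in\mathsf{CR}^A$ if and only if $A$ is c.e. traceable.*

We do not address that question for sets that are not c.e.

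## 2. Preliminaries

The empty string is $\langle\rangle$. For a set $E$ of strings, $[E]$ is the union of the cylinders $[\sigma]$ with $\sigma\in E$. Martingales are nonnegative. As usual, $\mathsf{CR}^A$ can be defined using either all real-valued $A$-computable martingales, or only the positive, rational-valued, exactly $A$-computable ones. Outside Section 6, computable martingales are rational-valued and exactly computable.

Let $\mathcal M$ be the set of martingales with values in $[0,1]$. They correspond to the measures $\nu\le\lambda$ via $\nu[\sigma]=2^{-|\sigma|}f(\sigma)$. The support $\operatorname{supp}f$ of this measure has tree $\{\sigma:f(\sigma)>0\}$.

Let $U_k=\{X:\exists n\ K(X{\restriction}n)<n-k\}$, where $K$ is prefix-free complexity. This $\Sigma^0_1$ class has measure at most $2^{-k}$ and contains every sequence that is not ML-random. Put $R=2^\omega\setminus U_1$. We use the following standard fact.

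**(F)** If $(G_j)$ is uniformly $\Sigma^0_1$ and $\lambda(G_j)=O(r^j)$ for some $r<1$, then $G_j\cap R=\emptyset$ for all large $j$.

Indeed, for a small rational $\varepsilon>0$, the Kraft–Chaitin theorem gives $K(\sigma)\le|\sigma|-\varepsilon j+O(1)$ for all $\sigma$ in a c.e. prefix-free generating set of $G_j$.

The next two lemmas use the open-cover arguments of Kučera [K1] and of Bienvenu and Miller [BM].

**Lemma 2.1.** *Let $Q\subseteq\mathsf{MLR}$ be closed and nonempty, and let $P$ be a $\Pi^0_1$ class of positive measure. Then $\{X:\sigma X\in Q\}\subseteq P$ for some $\sigma\in T_Q$.*

*Proof.* Let $W$ be a c.e. prefix-free set generating the complement of $P$. If the lemma fails, then for each $\sigma\in T_Q$ there is $\rho\in W$ with $\sigma\rho\in T_Q$. So $Q$ contains an infinite concatenation of members of $W$. That sequence is not ML-random, because $\lambda[W^n]=(\lambda[W])^n$ and $\lambda[W]<1$. ∎

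Replacing $f$ by $\tau\mapsto f(\sigma\tau)$ shows that condition (4) is equivalent to

**(4′)** $A$ computes no nonzero $f\in\mathcal M$ with $\operatorname{supp}f\subseteq R$.

**Lemma 2.2.**

- *(a) If $A$ computes a nonzero $f\in\mathcal M$, then every $Z\in\mathsf{CR}^A$ has a tail in $\operatorname{supp}f$.*
- *(b) Let $g$ be an $A$-computable martingale and $q>g(\langle\rangle)$ a rational. If every sequence outside $\mathsf{MLR}$ has a prefix on which $g\ge q$, then (4) fails.*

*Proof.* (a) Let $c=f(\langle\rangle)>0$. Bet in the proportions of the martingale $2-f$. Restart whenever $f$ vanishes on the string read since the last restart. Each completed round multiplies the capital by $2/(2-c)>1$. If no tail of $Z$ lies in $\operatorname{supp}f$, then infinitely many rounds are completed.

(b) Put $h(\sigma)=0$ if $g(\rho)\ge q$ for some $\rho\preceq\sigma$, and $h(\sigma)=1-g(\sigma)/q$ otherwise. Then $0\le h\le1$ and $2h(\sigma)\le h(\sigma0)+h(\sigma1)$. Define
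$$f(\langle\rangle)=h(\langle\rangle)>0,\qquad f(\sigma i)=f(\sigma)\,\frac{2h(\sigma i)}{h(\sigma0)+h(\sigma1)},$$
with value $0$ when the denominator vanishes. By induction, $f\le h$ and $f$ satisfies the martingale equation. So $f$ is a nonzero $A$-computable member of $\mathcal M$, and $\operatorname{supp}f\subseteq\mathsf{MLR}$. ∎

## 3. Coding against a gambler with an oracle

We prove that (4) implies (2) and (3).

In the usual Kučera–Gács argument, the decoder has access to the test being avoided. Here it cannot have such access, since the martingales depend on $A$. Instead we split the sequence into two halves, and send the bit $i$ by steering half $i$ into a small universal open set. A gambler who could block this move could, by averaging over the other half, gain on the whole open set.

**The code.** Fix $n$, and let $U=U_{n+2}$, with a computable increasing clopen approximation $U[s]$. Let $W_n$ be the set of prefix-minimal strings of the form $\alpha_0\oplus\alpha_1$, where $|\alpha_0|=|\alpha_1|=s$, such that
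$$[\alpha_0]\subseteq U[s]\quad\text{or}\quad[\alpha_1]\subseteq U[s].$$
Put such a string in $W_n^0$ if $[\alpha_0]\subseteq U[s]$, and in $W_n^1$ otherwise.

These sets are uniformly computable, $W_n$ is prefix-free, and $\lambda[W_n]\le1/2$. For $X=X_0\oplus X_1$ and $i\in\{0,1\}$,
$$X_i\in U\ \text{ and }\ X_{1-i}\notin U\quad\Longrightarrow\quad X\in[W_n^i].\tag{3.1}$$

The functional $\Phi$ parses its oracle as $\tau_0\tau_1\cdots$ with $\tau_n\in W_n$. Its $n$th output bit is the $i$ with $\tau_n\in W_n^i$. No infinite concatenation of this form is ML-random, since $\lambda[W_0W_1\cdots W_{n-1}]\le2^{-n}$.

**Lemma 3.1.** *Assume (4). For every positive $A$-computable martingale $M$, string $\sigma$, number $n$ and bit $i$, there is $\tau\in W_n^i$ such that*
$$M(\sigma\rho)<(1+2^{-n})M(\sigma)\quad\text{for all }\rho\preceq\tau.$$

*Proof.* Suppose not, and put $q=1+2^{-n}$. Let $N$ be the martingale $\rho\mapsto M(\sigma\rho)/M(\sigma)$, stopped when it first reaches a value at least $q$. Then $N\ge q$ on all extensions of members of $W_n^i$. So the probability measure $\mu[\rho]=2^{-|\rho|}N(\rho)$ satisfies $\mu\ge q\lambda$ on Borel subsets of $[W_n^i]$.

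Take the marginal on half $i$:
$$g(\alpha)=2^{|\alpha|}\,\mu\{X:\alpha\prec X_i\}.$$
This is a martingale with $g(\langle\rangle)=1$. It is $A$-computable, since $g(\alpha)$ is an average of values of $N$ on strings of length $2|\alpha|$. If $[\alpha]\subseteq U_{n+2}$, then (3.1) gives
$$g(\alpha)\ \ge\ 2^{|\alpha|}\,q\,\lambda\{X:\alpha\prec X_i,\ X_{1-i}\notin U_{n+2}\}\ \ge\ (1+2^{-n})(1-2^{-n-2})\ >\ 1.$$
Every sequence outside $\mathsf{MLR}$ has such a prefix $\alpha$. By Lemma 2.2(b), this contradicts (4). ∎

**Proof that (4) implies (2) and (3).** Fix a set $B$, and list the positive $A$-computable martingales as $M_0,M_1,\dots$. Start with $\sigma_0=\langle\rangle$. Given $\sigma_0,\dots,\sigma_n$, put
$$L_n=\sum_{e\le n}\frac{2^{-e}}{M_e(\sigma_e)}\,M_e.$$
Apply Lemma 3.1 to $L_n$, $\sigma_n$, $n$ and $B(n)$ to get $\tau_n$. Let $\sigma_{n+1}=\sigma_n\tau_n$ and $Z=\bigcup_n\sigma_n$. Then $\Phi^Z=B$ and $Z\notin\mathsf{MLR}$.

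The numbers $b_n=L_n(\sigma_n)$ satisfy $b_{n+1}\le(1+2^{-n})b_n+2^{-n-1}$, so they are bounded. For $n\ge e$ and $\sigma_n\preceq\rho\preceq\sigma_{n+1}$,
$$\frac{2^{-e}}{M_e(\sigma_e)}\,M_e(\rho)\le L_n(\rho)\le2b_n.$$
Thus every $M_e$ is bounded along $Z$, and $Z\in\mathsf{CR}^A$. ∎

## 4. The converse

Part (b) of the next lemma is the key point. Part (a) is known from [BP] and [GMN], and follows from the same proof. Placing a test at the stage when a number enters $\emptyset'$ is a device also used in [S] and [GMN].

**Lemma 4.1.** *Let $Q\subseteq R$ be closed and of positive measure, and let $Z$ be an ML-random set that computes $T_Q$.*

- *(a) $\emptyset'\le_T Z$.*
- *(b) If $Z\in Q$, then $\emptyset'\le_T T_Q$.*

*Proof.* Write $T=T_Q$ and $T_j=T\cap\{0,1\}^j$. Fix a rational $c$ with $0<c<\lambda(Q)$. Choose a functional $\Psi$ such that $\Psi^Z(j)$ is a canonical index of $T_j$. We may assume that, on any oracle, an output on input $j$ is a subset of $\{0,1\}^j$ of size at least $c2^j$. The $s$-step computation $\Psi_s^X(j)$ depends only on $X{\restriction}s$.

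Suppose $j$ enters $\emptyset'$ at stage $s$. Choose $j$ strings of length $j$ independently and uniformly. Any given output of $\Psi$ misses all of them with probability at most $(1-c)^j$. Averaging over oracles, we find a set $S_j\subseteq\{0,1\}^j$ with $|S_j|\le j$ for which the clopen set
$$H_j=\{X:\Psi_s^X(j)\text{ converges and is disjoint from }S_j\}$$
has measure at most $(1-c)^j$. Such an $S_j$ can be found by finite search. Put $G_j=[S_j]\cup H_j$. For $j\notin\emptyset'$, put $G_j=\emptyset$.

The sequence $(G_j)$ is uniformly $\Sigma^0_1$, and $\lambda(G_j)\le j2^{-j}+(1-c)^j$. By (F), $G_j\cap R=\emptyset$ for large $j$. For large $j\in\emptyset'$ it follows that $S_j\cap T_j=\emptyset$, because every string in $T$ extends to a member of $R$. Therefore:

$(\star)$ If $j$ is large and enters $\emptyset'$ at stage $s$, then every $X$ with $\Psi_s^X(j)=T_j$ lies in $G_j$.

(a) The ML-random set $Z$ lies in only finitely many $G_j$. By $(\star)$, almost every $j\in\emptyset'$ is enumerated before $\Psi^Z(j)$ halts. So $Z$ computes $\emptyset'$.

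(b) Given $j$, use $T$ to search for a number $t$ and a string $z\in T$ of length $t$ with $\Psi^z_t(j)=T_j$. The search ends, because long prefixes of $Z$ qualify. The string $z$ that is found extends to some $X\in Q\subseteq R$. If $j$ is large, then $X\notin G_j$, so by $(\star)$ the number $j$ does not enter $\emptyset'$ at any stage $s\ge t$. So $T$ computes $\emptyset'$. ∎

**Proof of Theorem 1.** Section 3 shows that (4) implies (2) and (3), using the fixed functional $\Phi$. Clearly (2) implies (1). It remains to show that if (4) fails, then (3) and (1) fail.

If (4) fails, then $A$ computes a nonzero $f\in\mathcal M$ with $Q=\operatorname{supp}f\subseteq R$. We have $T_Q\le_T A$ and $\lambda(Q)\ge f(\langle\rangle)>0$. By Lemma 2.2(a), every member of $\mathsf{CR}^A$ has a tail in $Q$ and hence is ML-random. So (3) fails.

Suppose that $Z\in\mathsf{CR}^A$ computes $A$. Some tail of $Z$ lies in $Q$, and that tail computes $T_Q$. Lemma 4.1(b) gives
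$$\emptyset'\le_T T_Q\le_T A\le_T Z.$$
Say $\Gamma^Z=\emptyset'$. The $\Sigma^0_1$ classes $\{X:\Gamma^X\succeq\emptyset'{\restriction}n\}$ all contain $Z$. Their measures tend to $0$, by Sacks's theorem that the upper cone of a noncomputable set is null. Their indices and measures are uniformly $\emptyset'$-computable. A subsequence is therefore a Schnorr test relative to $\emptyset'$, and hence to $A$, which captures $Z$. This contradicts $Z\in\mathsf{CR}^A$. So (1) fails. ∎

**Proof of Corollary 2.** A non-base $A$ computes $T_Q$ for some closed $Q\subseteq R$ of positive measure. It then computes the leftmost member of $Q$, which proves (a). If $A$ is also ML-random, it computes $\emptyset'$ by Lemma 4.1(a). Conversely, the last paragraph of the preceding proof shows that no $A\ge_T\emptyset'$ is a base. This proves (b).

For (c), suppose first that $A$ is a base and $B'\ge_T A''$. By Jockusch's theorem [J], relativized to $A$, the set $B$ computes a uniform listing of exactly the $A$-computable functions. Reading these functions as codes for initial capitals and betting proportions gives a uniformly $B$-computable list $(M_e)$ for Section 3. Each $\tau_n$ can then be found by a $B$-computable search, so $Z\equiv_T B$.

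If $A$ is $K$-trivial, then $\mathsf{MLR}=\mathsf{MLR}^A\subseteq\mathsf{CR}^A$ by [N]. So the second alternative also suffices.

Conversely, let $Z\equiv_T B$ lie in $\mathsf{CR}^A$. Then $A$ is a base. By [NST], relativized, every $Z\in\mathsf{SR}^A\setminus\mathsf{MLR}^A$ satisfies $(Z\oplus A)'\ge_T A''$. So if $B'\not\ge_T A''$, then $Z\in\mathsf{MLR}^A$, and $A$ is $K$-trivial by [HNS]. ∎

## 5. Proof of Theorem 3

We build a nonempty regular $G\subseteq R$ such that $T_G$ satisfies (4′). Lemma 2.1 then gives the strong continuous covering property, and Theorem 1 gives the rest.

Forcing with downward closed $\Pi^0_1$ classes comes from [GMN]. The new step is a test that is computed without knowing which finite part of $G$ will be reached. It relies on the following standard estimate.

**Lemma 5.1.** *If $\mathcal A\subseteq\{\pm1\}^N$ has density at least $\alpha>0$, then some $\chi,\chi'\in\mathcal A$ agree in at most $2\sqrt{N/\alpha}$ coordinates.*

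*Proof.* Let $d(\psi)$ be the Hamming distance from a uniformly random $\psi$ to $\mathcal A$. Changing one coordinate changes $d$ by at most $1$, so exposing the coordinates one at a time gives $\operatorname{Var}d\le N$. Since $d$ vanishes on $\mathcal A$, we have $\alpha(\mathbb E d)^2\le\operatorname{Var}d$. So some $\psi$ has $d(\psi)+d(-\psi)\le2\sqrt{N/\alpha}$. Take members of $\mathcal A$ nearest to $\psi$ and to $-\psi$. ∎

### 5.1 The forcing

A *pattern of level $m$* is a set $E\subseteq\{0,1\}^m$. For a closed set, or a pattern of level at least $m$, the notation ${\restriction}m$ denotes its set of prefixes of length $m$. A pattern $E'$ *refines* a pattern $E$ of level $m$ if $E'{\restriction}m=E$.

We identify a closed set with its tree. A $\Pi^0_1$ class of closed sets then has the form $\{Q:\forall m\ Q{\restriction}m\in\mathcal T\}$, where $\mathcal T$ is a computable set of patterns closed under restriction. Every closed $Q$ has a regular subset of the same measure, namely the support of $\lambda$ restricted to $Q$. We call it the *core* of $Q$.

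A *condition* is a triple $c=(\mathcal P,F,q)$. Here $\mathcal P$ is a $\Pi^0_1$ class of closed sets, closed under taking closed subsets; $F$ is a nonempty pattern, of level $m$ say; and $q:F\to\mathbb Q_{>0}$. We require that
$$[c]=\{Q\in\mathcal P:\ Q{\restriction}m=F\text{ and }\lambda(Q\cap[\tau])>q(\tau)\text{ for all }\tau\in F\}$$
be nonempty. A condition $(\mathcal P',F',q')$ *extends* $c$ if $\mathcal P'\subseteq\mathcal P$, the pattern $F'$ refines $F$, and $\sum_{\tau'\succeq\tau}q'(\tau')\ge q(\tau)$ for all $\tau\in F$.

The class $[c]$ is closed under taking cores. If $Q\in[c]$ is regular and $\ell\ge m$, then $c'=(\mathcal P,Q{\restriction}\ell,q')$ is an extension with $Q\in[c']$, provided each $q'(\tau')$ is below and close enough to $\lambda(Q\cap[\tau'])$.

Start with $\mathcal P=\{Q:Q\subseteq R\}$, $F=\{\langle\rangle\}$ and $q=1/4$. A sequence of successive extensions with levels tending to infinity determines a closed set $G$. For each $(\mathcal P,F,q)$ in the sequence we have $G\in\mathcal P$, since $\mathcal P$ is closed. We also have $\lambda(G\cap[\tau])\ge q(\tau)$ for $\tau\in F$, by continuity of measure. So $G$ is a nonempty regular subset of $R$.

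Fix a condition $c=(\mathcal P,F,q)$ and a functional $\Gamma$. It suffices to find an extension ensuring that $\Gamma^{T_G}$ is not a nonzero member of $\mathcal M$ supported in $R$.

For a pattern $E$ of level $\ell$, run $\Gamma$ for $\ell$ steps on the tree of prefixes of $E$, allowing only queries of length at most $\ell$. Write $\Gamma^E[n]{\downarrow}$ if this yields rational values in $[0,1]$ on all strings of length at most $n$, which satisfy the martingale equation and are positive at $\langle\rangle$. These values define a measure $\nu^E\le\lambda$ on the events determined by the first $n$ bits. They persist under refinement of $E$.

### 5.2 Forcing divergence

For a number $n$ and an extension $c'=(\mathcal P,F',q')$ of $c$, let $\mathcal V$ be the class of closed sets $Q$ with the following property. For some $\ell$, some $E\subseteq Q{\restriction}\ell$ refines $F'$, satisfies $\lambda([E]\cap[\tau])\ge q'(\tau)$ for all $\tau\in F'$, and has $\Gamma^E[n]{\downarrow}$. This class is $\Sigma^0_1$ and closed upward.

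Suppose that $[c']\not\subseteq\mathcal V$ for some $n$ and $c'$. Then $(\mathcal P\setminus\mathcal V,F',q')$ is a condition. It meets the requirement, since $\Gamma^{G\restriction\ell}[n]{\downarrow}$ for large $\ell$ would put $G$ in $\mathcal V$.

Assume from now on that this never happens. Then:

$(*)$ For every regular $Q\in[c]$, all $m',n$ and all $\eta>0$, some pattern $E\subseteq Q{\restriction}\ell$ refines $Q{\restriction}m'$ and satisfies $\Gamma^E[n]{\downarrow}$ and $\lambda(Q\setminus[E])<\eta$.

To see this, increase $m'$ beyond the level of $F$ until $\lambda[Q{\restriction}m']<\lambda(Q)+\eta/2$. Take an extension $c'=(\mathcal P,Q{\restriction}m',q')$ with $Q\in[c']$ and $\sum q'>\lambda(Q)-\eta/2$. A witness $E$ to $Q\in\mathcal V$ satisfies $\lambda(Q\setminus[E])\le\lambda[Q{\restriction}m']-\lambda[E]<\eta$.

### 5.3 Preparation

Choose a regular $Q\in[c]$ and a rational $\delta>0$ with $\lambda(Q\cap[\tau])>q(\tau)+7\delta$ for all $\tau\in F$. Apply $(*)$ with large $m'$, $n=0$ and $\eta=\delta$. This gives $E_0\subseteq Q{\restriction}m_0$ refining $F$, with
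$$\Gamma^{E_0}[0]{\downarrow},\qquad\lambda(Q\setminus[E_0])<\delta,\qquad\lambda([E_0]\setminus Q)<\delta/2.$$
Let $\theta=\nu^{E_0}(2^\omega)>0$. By the choice of $\delta$:

$(\dagger)$ Every $Q'\in\mathcal P$ with $Q'\subseteq[E_0]$ and $\lambda([E_0]\setminus Q')\le6\delta$ lies in $[c]$.

Choose a rational $b\in(0,1)$ such that $2b<\delta/2$ and $2b<\lambda(Q\cap[\tau])$ for all $\tau\in E_0$. Starting from $Q\cap[E_0]$, visit every string $\tau$ infinitely often, and delete $[\tau]$ whenever the current set has measure less than $b4^{-|\tau|}$ in it. The total loss is at most $\sum_\tau b4^{-|\tau|}=2b$. The resulting closed set $Q^*$ satisfies $Q^*{\restriction}m_0=E_0$ and
$$\lambda(Q^*\cap[\tau])\ge b4^{-|\tau|}\quad\text{for all }\tau\in T_{Q^*}.\tag{5.1}$$
It belongs to the $\Pi^0_1$ class
$$\mathcal L=\{Q'\in\mathcal P:\ Q'\subseteq[E_0],\ \lambda([E_0]\setminus Q')\le\delta\}.$$
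Let $\mathcal T$ be a computable set of patterns, closed under restriction, that defines $\mathcal L$.

### 5.4 A computable test

Using only $\Gamma$, $\mathcal T$ and the finite data above, we compute numbers $m_i,n_i$ and clopen sets $C_i$ determined by the first $n_i$ bits. Start with $n_0=0$ and $C_0=2^\omega$.

At step $i\ge1$, write $m=m_{i-1}$, $\eta_i=\delta2^{-i-2}$ and $\varepsilon_i=\theta4^{-i}$. A *state* is a pattern $E$ of level $m$ that refines $E_0$ and has $\lambda([E_0]\setminus[E])\le4\delta$. A *budget* is an integer multiple of $\eta_i$ in $[0,\delta]$. Let $r$ be the number of state–budget pairs, and put
$$p=(b2^{-m})^{2^m},\qquad\alpha=\frac p{4r}.$$
Choose $n_i>n_{i-1}$ so that $N=2^{n_i-n_{i-1}}\ge4/(\alpha\varepsilon_i^2)$, and put $\gamma=\alpha4^{-N}$.

For a state $E$ and a pattern $x$, let $\operatorname{loss}_E(x)=\lambda([E]\setminus[x])$. Call patterns $x,y$ *$E$-compatible* if $\lambda([x]\cap[y]\cap[\tau])\ge\gamma2^{-m}$ for all $\tau\in E$.

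**Claim 1.** *We can compute $m_i>m$ with the following property. For every state $E$ and all $E$-compatible $x,y\in\mathcal T$ of level $m_i$, there are $\ell\le m_i$ and a pattern $H\subseteq(x{\restriction}\ell)\cap(y{\restriction}\ell)$ refining $E$ such that*
$$\Gamma^H[n_i]{\downarrow}\quad\text{and}\quad\operatorname{loss}_E(H)<\operatorname{loss}_E(x)+\operatorname{loss}_E(y)+\eta_i.$$

*Proof.* The property is decidable, and there are finitely many states. So it suffices to show that, for a fixed state $E$, it holds at all large levels.

Compatibility passes to restrictions, and a witness $H$ for a pair also works for its refinements. If there were counterexamples at arbitrarily large levels, König's lemma would give $X,Y\in\mathcal L$ whose restrictions to every level above $m$ form a counterexample.

Let $Z$ be the core of $X\cap Y\cap[E]$. Compatibility gives $Z{\restriction}m=E$. Also $\lambda([E_0]\setminus Z)\le6\delta$, so $Z\in[c]$ by $(\dagger)$. By $(*)$, some $H\subseteq Z{\restriction}\ell$ refines $E$ and has $\Gamma^H[n_i]{\downarrow}$ and $\lambda(Z\setminus[H])<\eta_i$. Then
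$$\operatorname{loss}_E(H)<\lambda([E]\setminus X)+\lambda([E]\setminus Y)+\eta_i.$$
By continuity of measure, $H$ is a witness for $(X{\restriction}t,Y{\restriction}t)$ when $t$ is large. This is a contradiction. ∎

Fix a state $E$ and a budget $a$. Call a pattern $x\in\mathcal T$ of level $m_i$ *admissible* if
$$\operatorname{loss}_E(x)\le a\quad\text{and}\quad\lambda([x]\cap[\tau])\ge b4^{-m}\ \text{ for all }\tau\in E.$$
A *reply* to $x$ is a pattern $E'\subseteq x$ that refines $E$ and has $\operatorname{loss}_E(E')\le3a+\eta_i$ and $\Gamma^{E'}[n_i]{\downarrow}$.

Two admissible $E$-compatible patterns $x,y$ have replies that define the same measure on the first $n_i$ bits. Indeed, take $H$ from Claim 1, and keep those members of $x$, respectively $y$, that extend a member of $H$. Both resulting patterns refine $H$ and have loss at most $\operatorname{loss}_E(H)+a$.

View $\chi\in\{\pm1\}^N$ as a function on $2^\omega$ that depends only on the bits in $[n_{i-1},n_i)$. Call $\chi$ *bad* for $(E,a)$ if there is an admissible $x$ all of whose replies $E'$ satisfy
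$$\int_{C_{i-1}}\chi\,d\nu^{E'}<-\varepsilon_i.$$

**Claim 2.** *The proportion of $\chi$ that are bad for $(E,a)$ is less than $1/(2r)$.*

*Proof.* Suppose not, and choose a witness $x_\chi$ for each bad $\chi$. Let $\xi=(\xi_\tau)_{\tau\in E}$ consist of independent uniform points $\xi_\tau\in[\tau]$. Let $S_\chi$ be the event that all $\xi_\tau$ lie in $[x_\chi]$. Admissibility gives $\Pr(S_\chi)\ge p$. So the set
$$\mathcal A(\xi)=\{\chi\text{ bad}:\xi\in S_\chi\}$$
has expected density at least $p/(2r)=2\alpha$.

The union of all intersections $S_\chi\cap S_{\chi'}$ of probability less than $\gamma$ has probability at most $4^N\gamma=\alpha$. So for some $\xi$ outside this union, $\mathcal A(\xi)$ has density at least $\alpha$. By Lemma 5.1 and the choice of $N$, there are $\chi,\chi'\in\mathcal A(\xi)$ with $\lambda\{\chi=\chi'\}\le\varepsilon_i$.

By the choice of $\xi$,
$$\gamma\le\Pr(S_\chi\cap S_{\chi'})=\prod_{\tau\in E}2^m\lambda([x_\chi]\cap[x_{\chi'}]\cap[\tau]).$$
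Each factor is at most $1$, so $x_\chi$ and $x_{\chi'}$ are $E$-compatible. They therefore have replies with a common measure $\nu\le\lambda$. Badness gives $\int_{C_{i-1}}(\chi+\chi')\,d\nu<-2\varepsilon_i$. But $\int|\chi+\chi'|\,d\lambda\le2\varepsilon_i$, a contradiction. ∎

Fewer than half of all $\chi$ are bad for some pair $(E,a)$, and at least half satisfy $\lambda\{\chi=1\}\le1/2$. Badness is decidable. So we can compute a $\chi_i$ that is bad for no pair and has $\lambda\{\chi_i=1\}\le1/2$. Put $C_i=C_{i-1}\cap\{\chi_i=1\}$. This completes step $i$.

The $\chi_i$ depend on disjoint blocks of bits, so $\lambda(C_i)\le2^{-i}$. By (F), we can fix $k$ with $C_k\cap R=\emptyset$.

### 5.5 Forcing positive mass on $C_k$

Let $d_i=\lambda[Q^*{\restriction}m_{i-1}]-\lambda[Q^*{\restriction}m_i]$, so that $\sum_{i\ge1} d_i\le\delta$. Starting from $E_0$, we choose successive refinements $E_i\subseteq Q^*{\restriction}m_i$ such that
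$$\lambda([E_0]\setminus[E_i])\le\sum_{1\le j\le i}(3d_j+4\eta_j)\le4\delta\qquad\text{and}\qquad\nu^{E_i}(C_i)\ge\theta4^{-i}.$$

Suppose $E_{i-1}$ has been chosen. It is a state at step $i$. Let $a$ be the least budget with $a\ge d_i$, so $a<d_i+\eta_i$. By (5.1), the pattern $Q^*{\restriction}m_i$ is admissible for $(E_{i-1},a)$. Since $\chi_i$ is not bad, this pattern has a reply $E_i$ with $\int_{C_{i-1}}\chi_i\,d\nu^{E_i}\ge-\varepsilon_i$. The loss of this reply is at most $3d_i+4\eta_i$, and
$$\nu^{E_i}(C_i)=\frac12\Big(\nu^{E_{i-1}}(C_{i-1})+\int_{C_{i-1}}\chi_i\,d\nu^{E_i}\Big)\ge\frac12\big(\theta4^{-i+1}-\theta4^{-i}\big)\ge\theta4^{-i}.$$

Finally, $Q^*\cap[E_k]$ is regular, has restriction $E_k$ at level $m_k$, and lies in $[c]$ by $(\dagger)$. So $c$ has an extension with pattern $E_k$. Under this extension, any member of $\mathcal M$ computed by $\Gamma^{T_G}$ gives positive mass to $C_k$, and so is not supported in $R$. The requirement is met, and Theorem 3 is proved. ∎

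## 6. Proof of Proposition 4

By Theorem 1, it suffices to find a low set in $\mathrm{High}(\mathsf{CR},\mathsf{MLR})$ that is not of PA degree. Without lowness, this is Liu's theorem [L], which also exploits bounded variance. We follow the forcing scheme of [GMN].

Give $\mathcal M$, now with real values, the product topology. It is effectively compact. A *box* is given by finitely many strict rational bounds on values $f(\sigma)$, and a *closed box* by finitely many non-strict ones.

Identify $f\in\mathcal M$ with the density of its measure, an element of $L^2(\lambda)$. Minima and products below refer to densities. Let $f_n$ be the step function with value $f(\sigma)$ on $[\sigma]$ for $|\sigma|=n$. The map $f\mapsto f_n$ is an orthogonal projection, and $f_n\to f$ in norm.

A *condition* is a pair $(P,O)$, where $P\subseteq\mathcal M$ is a downward closed $\Pi^0_1$ class, $O$ is a box, and $P\cap O\ne\emptyset$. Extensions shrink both components.

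**Lemma 6.1.**

- *(a) If $W\subseteq\mathcal M$ is $\Sigma^0_1$, then so is its upward closure ${\uparrow}W$, uniformly.*
- *(b) For each condition $(P,O)$ there is a nonempty $\Pi^0_1$ class $L\subseteq P$ such that $\min(f,g)\in O$ for all $f,g\in L$.*

*Proof.* (a) For a rational step function $r$ with values in $[0,1]$, the map $f\mapsto rf$ is computable. Suppose $g\le f$, and $g$ lies in a box that mentions only strings of length at most $n$. Then $rf$ lies in that box whenever $r$ is constant on cylinders of length $n$ and close enough to $g_n/f_n$, where $0/0=0$. Hence ${\uparrow}W=\bigcup_r\{f:rf\in W\}$.

(b) Choose $h\in P\cap O$, $m$ and $\varepsilon>0$ such that $\|f_m-h_m\|<2\varepsilon$ implies $f\in O$. Put
$$O'=\{f:\|f_m-h_m\|<\varepsilon\},\qquad s=\sup\{\|f\|^2:f\in P\cap O'\},\qquad\eta=\varepsilon/4.$$
Choose $u\in P\cap O'$ and $n$ with $\|u_n\|^2>s-\eta^2$. Take a closed box $B\subseteq O'$ containing $u$ on which $\|f_n\|^2>s-\eta^2$ and $\|f_n-u_n\|<\eta$. Let $L=P\cap B$.

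For $f\in L$ we have $\|f-f_n\|^2=\|f\|^2-\|f_n\|^2<\eta^2$, so $\|f-u_n\|<2\eta$. For $f,g\in L$, it follows that $\|\min(f,g)-f\|\le\|g-f\|<\varepsilon$. Since $f\in O'$, we get $\min(f,g)\in O$. ∎

We construct some $f\in\mathcal M$, and take as our oracle
$$D=\{(\sigma,r):r\in\mathbb Q_{>0},\ f(\sigma)>r\}.$$
To a halting oracle computation, associate the box obtained by reading "yes" as $f(\sigma)>r$ and "no" as $f(\sigma)<r$.

Start with $P=\{f:\operatorname{supp}f\subseteq R\}$ and $O=\{f:f(\langle\rangle)>0\}$. Both contain the indicator function of $R$. Interleave the following three kinds of step.

*Deciding the oracle.* Given $\sigma$ and a rational $r>0$, shrink $O$ so that it implies $f(\sigma)>r$ or implies $f(\sigma)<r$. This is possible because members of $P\cap O$ can be scaled down slightly. Also tighten the inequalities, so that the closure of the new box lies in the old box.

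*Deciding the jump.* Let $W$ be the union of the boxes of halting computations of the $e$th oracle machine on input $e$. If $P\cap O\cap W\neq\emptyset$, we can shrink $O$ into one of these boxes. Otherwise, by downward closure, $(P\setminus{\uparrow}(O\cap W),O)$ is a condition, and it excludes $W$.

*Avoiding PA degree.* Given a functional $\Gamma$, let $W_{e,i}$ be the union of the boxes of computations $\Gamma(e)=i$, and put $V_{e,i}={\uparrow}(O\cap W_{e,i})$. Take $L$ from Lemma 6.1(b). There are two cases.

- For some $e$ there are $f\in L\setminus V_{e,0}$ and $g\in L\setminus V_{e,1}$. Then $\min(f,g)$ shows that $(P\setminus(V_{e,0}\cup V_{e,1}),O)$ is a condition. It excludes both $W_{e,0}$ and $W_{e,1}$.
- Otherwise, by effective compactness, we can compute $i(e)\in\{0,1\}$ with $L\subseteq V_{e,i(e)}$. For some $e$ we have $i(e)=\varphi_e(e)$. By downward closure, $P\cap O$ meets $W_{e,i(e)}$. Shrink $O$ into a box of that set.

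By compactness, some $f$ lies in $P\cap O$ for every condition used. No value of $f$ is a positive rational, so the boxes describe the computations from $D$ exactly. Thus $D$ computes no $\{0,1\}$-valued diagonally noncomputable function, and is not of PA degree.

Being a condition is $\Sigma^0_2$: it says that $P$ meets some closed box obtained by tightening $O$. So at each step $\emptyset'$ can search for an extension of one of the stated forms. It need not find $L$, which was used only to prove that the search ends. Hence $D'\le_T\emptyset'$.

Finally, fix a rational $r$ with $0<r<f(\langle\rangle)$. Bet as in Lemma 2.2(a), but restart when $f\le r$, which $D$ decides. Since $\operatorname{supp}f\subseteq R$, this $D$-computable martingale succeeds on every sequence outside $\mathsf{MLR}$. So $\mathsf{CR}^D\subseteq\mathsf{MLR}$. ∎

## 7. Proof of Proposition 5

For c.e. $A$, [KNS, Corollary 5.2] states that $\Omega\in\mathsf{SR}^A$ if and only if $A$ is c.e. traceable. So it suffices to show that $\Omega\in\mathsf{SR}^A$ implies $\Omega\in\mathsf{CR}^A$.

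Assume $\Omega\in\mathsf{SR}^A$. Let $\beta(n)$ be the least $s$ with $\Omega_s{\restriction}n=\Omega{\restriction}n$. The proof of [KNS, Theorem 5.1] shows that $n\mapsto\beta(3n)$ dominates every $A$-computable function. Applying this to $n\mapsto\max_{j\le3n+2}g(j)$ shows that $\beta$ itself dominates every $g\le_T A$.

Let $M=\Gamma^A$ be a positive martingale. Let $g(n)$ be the least stage by which the computations of $M$ on strings of length $n+1$ have halted and the enumeration of $A$ has settled on their uses. Since $A$ is c.e., $g\le_T A$. So $\beta(n)\ge g(n)$ for almost all $n$.

Define a partial computable martingale as follows. At $\sigma$, wait for the first $s$ with $\Omega_s{\restriction}|\sigma|=\sigma$. If $\Gamma_s^{A_s}(\sigma0)$ and $\Gamma_s^{A_s}(\sigma1)$ are positive rationals, split the capital in their proportion. Otherwise split it evenly.

This martingale is defined and positive along $\Omega$, and from some point on it bets there in the same proportions as $M$. No partial computable martingale succeeds on an ML-random sequence. Hence $M$ is bounded on $\Omega$. ∎
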